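\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\mathfrak{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Generalized coherent state transforms from the restriction map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a compact connected Lie group. Kirwin, Mour\~ao and Nunes showed that the complex-time flow of a uniformly convex invariant Hamiltonian on $T^{*}K$ produces a K\"ahler polarization, and that a generalized coherent state transform (CST) maps $L^{2}(K)$ unitarily onto the corresponding half-form quantization. We give a short, self-contained proof. The K\"ahler potential and the polarized sections are read off from one identity for the Maurer--Cartan form of $K_{\CC}$, and positivity is checked at a single point. The complex-time evolution of states is the inverse of restriction from $K_{\CC}$ to $K$, and the generalized CST comes from the polar decomposition of this restriction map.
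\end{abstract}

\section{Introduction}

The coherent state transform (CST) of Hall \cite{Hall94} maps $L^{2}(K)$, for a compact connected Lie group $K$, unitarily onto a space of holomorphic functions on $K_{\CC}$. In \cite{Hall02}, these two spaces were identified with the half-form quantizations of $T^{*}K$ in the vertical and the standard K\"ahler polarizations. One passes from the first polarization to the second by running the geodesic flow in imaginary time \cite{Hall-Kirwin}, which is an instance of Thiemann's complexifier method \cite{Thiemann96}.

Kirwin, Mour\~ao and Nunes \cite{KMN} replaced the kinetic energy by any uniformly convex $\Ad$-invariant function $h$ of the momentum. Their main result says that, for $\operatorname{Im}\tau>0$, the time-$\tau$ flow of $h$ makes the vertical polarization K\"ahler, and that the evolution $e^{-i\tau\hat h}$ of quantum states can be corrected to a $K\times K$-equivariant unitary isomorphism
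\[
U_{\tau}=e^{-i\tau\hat h}\circ E(\tau,h):\HH_{0}\to\HH_{\tau}.
\]
Their proof computes the complex structure tensor and a frame of holomorphic vector fields, and diagonalizes the K\"ahler form in that frame. It then follows the generators of $K\times K$ through the evolution and normalizes the states one representation at a time. The later papers \cite{KMN2,MNP,BHKMN} quote these results or extend the frame calculations.

In this article, we replace those steps by two observations. Write $u=\operatorname{grad}h$ and $\ell=B(Y,u)-h$. The first observation is that the Maurer--Cartan form of $K_{\CC}$, pulled back by $(x,Y)\mapsto xe^{\tau u}$ and paired with the momentum $Y$, equals $\theta+\tau\,d\ell$. So this form has type $(1,0)$, which gives at once the K\"ahler potential and the polarized sections. The second is that $e^{-i\tau\hat h}$ is the inverse of the bounded operator $R$ which restricts holomorphic functions to $K$. Polar decomposition of $R^{*}$ then gives the transform, with
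\[
E(\tau,h)=(RR^{*})^{1/2}.
\]
The main theorem is Theorem \ref{thm:cst}, together with Theorem \ref{thm:kahler} and Proposition \ref{prop:evol}. We work with the space of \emph{all} square-integrable polarized sections. The density of matrix coefficients in it, which is built into the definition in \cite{KMN}, comes out of the proof.

Obtaining a unitary map from a restriction map is the \emph{restriction principle} of \'Olafsson and \O rsted \cite{OO}, which they and Hilgert--Zhang \cite{HZ} applied to Hall's transform by way of its reproducing kernel. Our point is that the factorization in \cite{KMN} is exactly this polar decomposition, so that no kernel is needed. Transforms for general invariant measures already occur in \cite{Hall94}, where they are treated by Fourier expansion. Finding the K\"ahler potential from the type decomposition of $\theta$ follows \cite{Hall-Kirwin,KMN}; see \cite{MN} for general analytic flows. The link between invariant convex and plurisubharmonic functions predates \cite{KMN}; see \cite{Neeb}. The computation which recovers Hall's transform in Corollary \ref{cor:hall} is Huebschmann's \cite{Hueb}. None of these works is used as an input to our proof.

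The last section explains why the convexity hypothesis of \cite{KMN} has to be read as a bound on the \emph{smallest} eigenvalue of the Hessian, and corrects a side statement of that paper.

\section{Preliminaries}

Let $n=\dim K$, and let $B$ be an invariant inner product on $\kk$ for which $K$ has volume one, extended bilinearly to $\kk_{\CC}$. Identify $T^{*}K$ with $K\times\kk$ by left translation, and put $w=x^{-1}dx$. In an orthonormal basis of $\kk$, the canonical forms are
\[
\theta=B(Y,w),\qquad
\omega=-d\theta=\sum_{j}w^{j}\wedge dy^{j}+\tfrac12B(Y,[w\wedge w]),
\]
and the Liouville measure is $dx\,dY$. The group $K\times K$ acts by $(a,b)\cdot(x,Y)=(axb^{-1},\Ad_{b}Y)$, preserving $\theta$. For $Z\in\kk$, the nonzero eigenvalues of $\ad_{Z}$ come in pairs $\pm i\alpha$, and we set $\eta(Z)=\prod\sinh(\alpha)/\alpha$, with one factor for each pair.

We use the following textbook facts.
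\begin{enumerate}
\item[(a)] The map $(x,Y)\mapsto xe^{iY}$ is a diffeomorphism $K\times\kk\to K_{\CC}$. Finite-dimensional representations of $K$ extend holomorphically to $K_{\CC}$, and a holomorphic function which vanishes on $K$ is zero.
\item[(b)] (Peter--Weyl.) $L^{2}(K)$ is the orthogonal sum of the spaces $V_{\lambda}$ of matrix coefficients of the irreducible representations $D^{\lambda}$. The $V_{\lambda}$ are irreducible and pairwise inequivalent under $K\times K$.
\item[(c)] On a complex manifold, the holomorphic functions which are square integrable for a smooth positive density form a Hilbert space. Its norm dominates the supremum over any compact set, up to a constant.
\item[(d)] (Polar decomposition.) If $R$ is a bounded injective operator between Hilbert spaces with dense range, then $R^{*}=U(RR^{*})^{1/2}$ with $U$ unitary.
\end{enumerate}

\section{Half-form quantization of $T^{*}K$}

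The prequantum bundle is trivial, with connection $\nabla=d+i\theta$. The vertical polarization $\PP^{0}$ gives the Hilbert space $\HH_{0}=L^{2}(K)\otimes\sqrt{\Omega_{0}}$, where $\Omega_{0}=w^{1}\wedge\dots\wedge w^{n}$. For a K\"ahler polarization with a nowhere vanishing holomorphic $n$-form $\Omega$, the states are the sections $s\otimes\sqrt{\Omega}$ with $\nabla^{0,1}s=0$ and finite norm
\begin{equation}\label{eq:norm}
\|s\otimes\sqrt{\Omega}\|^{2}=\pi^{-n/2}\int|s|^{2}\,|\sqrt{\Omega}|^{2}\,dx\,dY,
\qquad
|\sqrt{\Omega}|^{4}\,dx\,dY=2^{-n}|\bar\Omega\wedge\Omega|.
\end{equation}
(In \cite{KMN} the power of $\pi$ is placed in the sections instead.)

The Kostant--Souriau operator of a function $f$, with $\iota_{X_{f}}\omega=df$, is
\begin{equation}\label{eq:KS}
\hat f=\bigl(iX_{f}+f-\theta(X_{f})\bigr)\otimes1+1\otimes i\LL_{X_{f}}.
\end{equation}
The components of the moment map of $K\times K$ satisfy $f=\theta(X_{f})$. Hence the quantized action of $K\times K$ is simply pullback of functions and half-forms.

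\section{The K\"ahler structures defined by a complexifier}

Fix a smooth $\Ad$-invariant function $h:\kk\to\mathbb{R}$ whose Hessian satisfies
\begin{equation}\label{eq:convex}
H(Y)\geq m\mathbf{1}\quad\text{for all }Y\in\kk\text{ and some }m>0.
\end{equation}
Put $u=\operatorname{grad}h$ and $\ell=B(Y,u)-h$, so that $du=H\,dY$ and $d\ell=B(Y,du)$. Invariance gives $u(\Ad_{a}Y)=\Ad_{a}u(Y)$. Taking $a=e^{sY}$ shows that $[Y,u]=0$, and taking $Y=0$ shows that $u(0)$ is central.

By \eqref{eq:convex}, $u$ is a local diffeomorphism with $|u(Y)-u(Y')|\geq m|Y-Y'|$. It is thus injective with open and closed image, so it is a diffeomorphism of $\kk$. For $\tau=\tau_{1}+i\tau_{2}\in\CC$, define
\[
\Psi_{\tau}:T^{*}K\to K_{\CC},\qquad\Psi_{\tau}(x,Y)=xe^{\tau u}=(xe^{\tau_{1}u})\,e^{i\tau_{2}u}.
\]
This map is $K\times K$-equivariant. For $\tau_{2}>0$ it is a diffeomorphism by (a). We denote the pulled-back complex structure by $J^{\tau}$ and its $(1,0)$-tangent bundle by $\PP^{\tau}$.

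\begin{thm}\label{thm:kahler}
If $\tau_{2}>0$, then $(\omega,J^{\tau})$ is a K\"ahler structure with potential $\kappa=2\tau_{2}\ell$.
\end{thm}

The proof uses the $\kk_{\CC}$-valued form $\Theta_{\tau}=\Psi_{\tau}^{*}(g^{-1}dg)$, whose components $\Theta_{\tau}^{j}$ are a holomorphic $(1,0)$-coframe when $\tau_{2}>0$. The usual formula for the derivative of the exponential map gives
\begin{equation}\label{eq:MC}
\Theta_{\tau}=e^{-\tau\ad_{u}}\,(w+A_{\tau}\,du),\qquad A_{\tau}=\int_{0}^{\tau}e^{s\ad_{u}}\,ds.
\end{equation}

\begin{lem}\label{lem:key}
$B(Y,\Theta_{\tau})=\theta+\tau\,d\ell$. In particular, $\theta^{0,1}=-\tau\,\bar\partial\ell$ when $\tau_{2}>0$.
\end{lem}

\begin{proof}
Since $[Y,u]=0$, we have $B(Y,e^{s\ad_{u}}Z)=B(Y,Z)$ for all $s$ and $Z$. So \eqref{eq:MC} gives $B(Y,\Theta_{\tau})=B(Y,w)+\tau B(Y,du)$. The left side has type $(1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kahler}]
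As $\theta$ is real, the lemma gives $\theta=-\tau\,\bar\partial\ell-\bar\tau\,\partial\ell$. Therefore
\[
\omega=-d\theta=(\tau-\bar\tau)\,\partial\bar\partial\ell=i\partial\bar\partial\kappa.
\]
Thus $\omega(\cdot,J^{\tau}\cdot)$ is symmetric. It is nondegenerate because $\omega$ is, so its signature is constant on the connected manifold $T^{*}K$. It suffices to check positivity at a point with $Y=0$, where $\ad_{u}=0$. In an orthonormal eigenbasis of $H(0)$, with eigenvalues $h_{j}>0$, we have at that point $\Theta_{\tau}^{j}=w^{j}+\tau h_{j}\,dy^{j}$ and
\[
\omega=\sum_{j}w^{j}\wedge dy^{j}=\sum_{j}\frac{i\,\Theta_{\tau}^{j}\wedge\bar\Theta_{\tau}^{j}}{2\tau_{2}h_{j}}>0.\qedhere
\]
\end{proof}

\section{Polarized sections and their evolution in complex time}

Let $\Omega_{\tau}=\Theta_{\tau}^{1}\wedge\dots\wedge\Theta_{\tau}^{n}$. For $\tau_{2}>0$, let $\HH_{\tau}$ be the half-form quantization in the polarization $\PP^{\tau}$.

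\begin{prop}\label{prop:states}
$\HH_{\tau}$ consists of the sections $(F\circ\Psi_{\tau})\,e^{i\tau\ell}\otimes\sqrt{\Omega_{\tau}}$, where $F$ is holomorphic on $K_{\CC}$ and the squared norm $\int|F\circ\Psi_{\tau}|^{2}\,d\mu_{\tau}$ is finite. Here
\[
d\mu_{\tau}=(\tau_{2}/\pi)^{n/2}\,e^{-\kappa}\,\eta(\tau_{2}u)\,(\det H)^{1/2}\,dx\,dY.
\]
Every matrix coefficient $F$ has finite norm.
\end{prop}

\begin{proof}
By Lemma \ref{lem:key}, $\nabla^{0,1}=\bar\partial-i\tau\,\bar\partial\ell$. Its kernel is $e^{i\tau\ell}$ times the holomorphic functions, and $|e^{i\tau\ell}|^{2}=e^{-\kappa}$. Since $\det e^{-\tau\ad_{u}}=1$, formula \eqref{eq:MC} gives
\[
|\bar\Omega_{\tau}\wedge\Omega_{\tau}|=|\det(A_{\tau}-A_{\bar\tau})|\,\det H\,dx\,dY.
\]
An eigenvalue $i\alpha$ of $\ad_{u}$ contributes the factor $|\int_{\bar\tau}^{\tau}e^{is\alpha}ds|=2\sinh(\tau_{2}\alpha)/\alpha$, read as $2\tau_{2}$ if $\alpha=0$. The product of these factors is $(2\tau_{2})^{n}\eta(\tau_{2}u)^{2}$, and \eqref{eq:norm} yields $\mu_{\tau}$.

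If $F$ is a matrix coefficient, then $|F(xe^{\tau u})|^{2}\eta(\tau_{2}u)\leq Ce^{c|u|}$ for some constants $C,c$. Also $(\det H)^{1/2}dY\leq m^{-n/2}du$ as measures on $\kk$. Finally, convexity gives $\ell\geq B(Z,u)-h(Z)$ for all $Z\in\kk$, and hence
\[
\ell\geq r|u|-\max_{|Z|=r}h(Z)\qquad\text{for every }r>0.
\]
Choosing $2\tau_{2}r>c$ shows that the norm of $F$ is finite.
\end{proof}

From now on we identify a state with the function $F$. The action of $K\times K$ preserves $\ell$, $\Omega_{\tau}$ and $\mu_{\tau}$, so it is unitary on $\HH_{\tau}$ and is given by $F(g)\mapsto F(a^{-1}gb)$. The substitution $x\mapsto xe^{-\tau_{1}u}$ shows that the norm of $F$ does not depend on $\tau_{1}$.

Because $[Y,u]=0$, the Hamiltonian vector field of $h$ is $X_{h}=(u,0)$, with flow $\phi_{s}(x,Y)=(xe^{su},Y)$. Write $\LL=\LL_{X_{h}}$. Exponentials of $X_{h}$ and $\LL$ stand for their power series, and $e^{\tau\LL}$ acts on a half-form through its square.

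\begin{prop}\label{prop:evol}
Let $\tau_{2}>0$. Then $\PP^{\tau}=e^{\bar\tau\LL}\PP^{0}$ and $\Omega_{\tau}=e^{\tau\LL}\Omega_{0}$. For $F$ holomorphic on $K_{\CC}$,
\begin{equation}\label{eq:evol}
e^{-i\tau\hat h}\bigl(F|_{K}\otimes\sqrt{\Omega_{0}}\bigr)=(F\circ\Psi_{\tau})\,e^{i\tau\ell}\otimes\sqrt{\Omega_{\tau}}.
\end{equation}
All the series converge at every point, the first when applied to the frame $\partial/\partial y^{j}$.
\end{prop}

\begin{proof}
Let $\beta$ be a holomorphic function or form on $K_{\CC}$. At each point, $\Psi_{\tau}^{*}\beta$ is entire in $\tau$, and for real $\tau$ it equals $\phi_{\tau}^{*}\Psi_{0}^{*}\beta$. Its Taylor series is therefore $e^{\tau\LL}\Psi_{0}^{*}\beta$. This gives $\Omega_{\tau}=e^{\tau\LL}\Omega_{0}$ and $F\circ\Psi_{\tau}=e^{\tau X_{h}}(F\circ\Psi_{0})$. Since $h-\theta(X_{h})=-\ell$ and $X_{h}\ell=0$, formula \eqref{eq:KS} gives $e^{-i\tau\hat h}=e^{i\tau\ell}e^{\tau X_{h}}\otimes e^{\tau\LL}$, and \eqref{eq:evol} follows.

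For vector fields $(X,Z)$ whose components depend only on $Y$, we have $\LL(X,Z)=(\ad_{u}X-HZ,0)$. Hence $e^{\tau\LL}(0,Z)=(-A_{\tau}HZ,Z)$. By \eqref{eq:MC} these vectors span $\ker\Theta_{\tau}=\overline{\PP^{\tau}}$, and we conjugate.
\end{proof}

\section{Generalized CSTs from restriction to $K$}

Consider the restriction map
\[
R:\HH_{\tau}\to\HH_{0},\qquad RF=F|_{K}.
\]
Equation \eqref{eq:evol} says that $e^{-i\tau\hat h}=R^{-1}$, with the range of $R$ as its domain.

\begin{thm}\label{thm:cst}
Let $\tau_{2}>0$. The operator $e^{-i\tau\hat h}:\HH_{0}\to\HH_{\tau}$ is densely defined and $K\times K$-equivariant. There is a unique bounded positive operator $E(\tau,h)$ on $\HH_{0}$ for which
\[
U_{\tau}=e^{-i\tau\hat h}\circ E(\tau,h):\HH_{0}\to\HH_{\tau}
\]
is everywhere defined and unitary. It depends on $\tau$ only through $\tau_{2}$, and $U_{\tau}$ is $K\times K$-equivariant. On $V_{\lambda}$, the operator $E(\tau,h)$ is the scalar
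\begin{equation}\label{eq:eps}
\varepsilon_{\lambda}=\|f\|\,/\,\|e^{-i\tau\hat h}f\|,\qquad\text{for any }0\neq f\in V_{\lambda}.
\end{equation}
\end{thm}

\begin{proof}
The map $R$ is bounded by (c) and injective by (a). Its range contains every $V_{\lambda}$ by Proposition \ref{prop:states}, so it is dense by (b). By (d), $R^{*}=UE$ with $U$ unitary and $E=(RR^{*})^{1/2}$. Taking adjoints gives $RU=E$, that is,
\[
U=R^{-1}E=e^{-i\tau\hat h}\circ E.
\]
Conversely, if $E'$ is positive and $U'=R^{-1}E'$ is unitary, then $E'^{\,2}=(RU')(RU')^{*}=RR^{*}$, so $E'=E$.

The norm on $\HH_{\tau}$ depends only on $\tau_{2}$, hence so does $E$. Since $R$ intertwines two unitary representations of $K\times K$, the operators $R^{-1}$, $R^{*}$, $E$ and $U$ are equivariant too. By (b) and Schur's lemma, $E$ is a scalar $\varepsilon_{\lambda}\geq0$ on $V_{\lambda}$. For $f\in V_{\lambda}$ we get $\|f\|=\|Uf\|=\varepsilon_{\lambda}\|e^{-i\tau\hat h}f\|$.
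\end{proof}

\begin{rem}
Applying $U_{\tau}$ to the Peter--Weyl basis shows that the holomorphic matrix entries $D^{\lambda}_{jk}$ form an orthogonal basis of $\HH_{\tau}$, with norms $\varepsilon_{\lambda}^{-1}(\dim D^{\lambda})^{-1/2}$. So $\HH_{\tau}$ is the Hilbert space of \cite{KMN}, and by \eqref{eq:eps} $U_{\tau}$ is the transform defined there. For real $\tau$, the inner product on $\HH_{\tau}$ is defined in \cite{KMN} by transport from $\HH_{0}$ along \eqref{eq:evol}, and the theorem holds trivially with $E=\mathbf{1}$.
\end{rem}

To evaluate $E$ in the quadratic case we need one further classical result. Let $\lambda$ denote the highest weight, $\rho$ the half-sum of the positive roots, $\chi_{\lambda}$ the character and $d_{\lambda}$ the dimension. Kirillov's character formula \cite{Kirillov}, continued analytically, reads
\[
\eta(Z)\,\chi_{\lambda}(e^{2iZ})=d_{\lambda}\int e^{-2B(\xi,Z)}\,d\sigma(\xi),\qquad Z\in\kk,
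\]
where $\sigma$ is the invariant probability measure on the orbit of $\lambda+\rho$.

\begin{cor}\label{cor:hall}
For $h=\frac12|Y|^{2}$ and $t>0$, we have $E(it,h)=e^{-tQ}$ with $Q=\frac12(-\Delta+|\rho|^{2})$. Thus $U_{it}=e^{t\hat h}\circ e^{-tQ}$ is Hall's transform, the analytic continuation of $e^{t\Delta/2}$, times the normalizing constant $e^{-t|\rho|^{2}/2}$.
\end{cor}

\begin{proof}
Take $f=\chi_{\lambda}$ in \eqref{eq:eps}. Schur orthogonality gives $\int_{K}|\chi_{\lambda}(xe^{itY})|^{2}dx=\chi_{\lambda}(e^{2itY})/d_{\lambda}$. Hence
\[
\varepsilon_{\lambda}^{-2}=(t/\pi)^{n/2}\iint e^{-t|Y|^{2}-2tB(\xi,Y)}\,dY\,d\sigma(\xi)=e^{t|\lambda+\rho|^{2}}.
\]
On $V_{\lambda}$, the operator $-\Delta$ is the Casimir eigenvalue $|\lambda+\rho|^{2}-|\rho|^{2}$.
\end{proof}

\section{Two examples on tori}

The third hypothesis on $h$ in \cite{KMN} is worded as a positive lower bound for $\|H\|$, while the proof of Lemma 4.1 there uses \eqref{eq:convex}. The weaker wording does not suffice. On $K=S^{1}\times S^{1}$, take
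\[
h=\tfrac12y_{1}^{2}+q(y_{2}),\qquad q''(y)=(2+y^{2})^{-1}\bigl(\log(2+y^{2})\bigr)^{-2}.
\]
Then $H>0$ and $\|H\|\geq1$. However, $\int|y|\,q''\,dy<\infty$, so $q'$ and $yq'-q$ are bounded, whereas $\int\sqrt{q''}\,dy=\infty$. Thus $u$ is not onto, and every character of $K$ has infinite norm in $L^{2}(\mu_{\tau})$.

Next take $K=S^{1}$ and $h=\frac12y^{2}+\frac14y^{4}$, the example of \cite[Section 7]{KMN}. Let $M(t)=\varepsilon_{0}^{-2}$ be the squared norm of the constant function $1$ in $\HH_{it}$. Substituting $y=t^{-1/4}z$ and using dominated convergence, we find
\[
M(t)=\frac{1}{\sqrt\pi}\int_{\mathbb{R}}e^{-\sqrt t\,z^{2}-\frac32z^{4}}\bigl(\sqrt t+3z^{2}\bigr)^{1/2}dz\ \longrightarrow\ \frac1{\sqrt2}\qquad(t\to0).
\]
This rules out $M(2t)=M(t)^{2}$, so the operators $E(it,h)$ do not form a semigroup, as was noted in \cite{KMN}. It also shows that the norms on $\HH_{\tau}$ need not tend to those on $\HH_{0}$ as $\tau_{2}\to0$, contrary to \cite[Proposition 5.13(3)]{KMN}. That assertion plays no role in Theorem \ref{thm:cst}. In the same example $\kappa$ grows like $|u|^{4/3}$, so the Gaussian bound used for integrability in the proof of \cite[Theorem 5.10]{KMN} is unavailable. The superlinear bound in Proposition \ref{prop:states} takes its place.

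\end{document}
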